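\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\newcommand{\bI}{{\bf I}}
\DeclareMathOperator*{\ave}{ave}

\begin{document}

\title{OPTIMAL MULTI-STREAM DETECTION DELAY\\ WITH BOUNDED AND VANISHING REMAINDERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that an unknown $m$ out of $N$ data streams change distribution, and that the change is to be detected online with average run length at least $\gamma$. For normal mean shifts, with $m$ and $\log\gamma$ powers of $N$, Chan identified three detection domains and studied the leading order of the minimum delay in each. We determine the minimum delay up to an additive constant, uniformly over all $1\le m\le N$ and $\gamma\ge\log N\log\log N$, for any two equivalent distributions. The constant depends only on their Hellinger distance. For the remaining small values of $\gamma$ our formula holds with a logarithmic remainder. This remainder cannot be dropped, but it disappears if the false alarm rate is bounded at every time. For normal mean shifts we find the minimum delay up to $o(1)$, in all three domains and on their boundaries, and attain it by one stopping rule that uses neither $m$ nor the size of the shift. The expansion reveals a $\log\log N$ term in the second domain and a further transition inside the third.
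\end{abstract}

\section{Introduction}

Suppose that $N$ data streams are monitored, and that at an unknown time $\nu$ the streams in an unknown set $\cN$ switch from one distribution to another. We ask how long one has to wait for an alarm, when the average run length (ARL) in the absence of a change is required to be at least $\gamma$.

For a single stream and $\gamma\to\infty$, Lorden \cite{Lor71} obtains the leading term of the minimum delay, and Pollak \cite{Pol85} gives a stopping rule that is optimal up to $o(1)$. For several streams, Mei \cite{Mei10} sums CUSUM scores, and Xie and Siegmund \cite{XS13} introduce mixture likelihood ratios. Fellouris and Sokolov \cite{FS16} prove that mixture rules are optimal up to a bounded remainder. In their result $N$ is fixed, and the remainder depends on it.

Chan \cite{Chan17} lets $N\to\infty$, with $\log\gamma\sim N^\zeta$ and a fraction $N^{-\beta}$ of the streams undergoing a normal mean shift $\mu$. The minimum delay tends to 1 when $\beta<\frac{1-\zeta}2$. It is asymptotic to $2\mu^{-2}\rho\log N$ when $\frac{1-\zeta}2<\beta<1-\zeta$, where
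\begin{equation}\label{rho}
\rho=\rho(\beta,\zeta)=\begin{cases}\beta-\frac{1-\zeta}2&\mbox{if }\beta\le\frac{3(1-\zeta)}4,\\[2pt]
(\sqrt{1-\zeta}-\sqrt{1-\zeta-\beta})^2&\mbox{if }\beta>\frac{3(1-\zeta)}4,\end{cases}
\end{equation}
is a relative of the sparse detection boundary of Ingster \cite{Ing97} and Donoho and Jin \cite{DJ04}. For $\beta>1-\zeta$ he gives the growth exponent $\beta+\zeta-1$.

Huang \cite{Hua23} gives the leading constant in this third domain, with $\#\cN$ non-random. Gong, Kipnis and Xie \cite{GKX24} analyze higher criticism for shifts of order $\sqrt{\log N}$ over short horizons. These results for growing $N$ are all of leading order. They leave open whether the additive precision of the fixed-$N$ theory is available when the affected streams have to be searched for among many.

In this paper we show that it is. In Section 2 we bound the delay from below, for all $N$, $\#\cN$ and $\gamma$, and without assuming normality. In Section 3 we show that a mixture likelihood ratio rule meets the main term of this bound up to an additive constant. In Section 4 we return to normal mean shifts, reduce the remainder to $o(1)$, and evaluate the delay in each of Chan's domains. The proofs of Theorems \ref{thm1}--\ref{thm4} occupy Sections 5--8. Appendix A concerns the sharpness of the remainder, and Appendix B the formulation with $\cN$ random.

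\section{Detection delay lower bound}

Let $f_0$ and $f_1$ be mutually absolutely continuous densities with
\begin{equation}\label{hell}
\int\sqrt{f_0f_1}\le e^{-2\eta}\quad\mbox{for some }\eta>0.
\end{equation}
Such an $\eta$ exists whenever the two distributions differ. Under $P_{\nu,\cN}$ the observations $X_{nt}$, $1\le n\le N$, $t\ge1$, are independent, with density $f_1$ if $n\in\cN$ and $t\ge\nu$, and density $f_0$ otherwise. Under $P_\infty$ they all have density $f_0$. Stopping rules $T\ge1$ may use independent randomization. As in \cite[Appendix B]{Chan17}, let
$$D_{N,m}(T)=\sup_{\nu}\max_{\#\cN=m}E_{\nu,\cN}(T-\nu+1\,|\,T\ge\nu),\qquad D^*_{N,m}=\inf_{T:\,E_\infty T\ge\gamma}D_{N,m}(T),$$
the supremum being over those $\nu\ge 1$ with $P_\infty\{T\ge\nu\}>0$. We write
$$p=m/N,\qquad q=1-1/\gamma,\qquad \xi_{nt}=\log\frac{f_1(X_{nt})}{f_0(X_{nt})},\qquad W_{nst}=\sum_{i=s}^t\xi_{ni}.$$

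The minimum delay turns out to be governed by a first passage problem that involves only the affected streams. Under $P$, let $W_1(k),\ldots,W_m(k)$, $k\ge0$, be independent random walks from 0, whose steps have the law of $\xi_{nt}$ under $f_1$. Define
\begin{equation}\label{U}
U_k=\prod_{n=1}^m\big(1+pe^{W_n(k)}\big)-1,\qquad\tau(A)=\inf\{k\ge1:U_k\ge A\},
\end{equation}
\begin{equation}\label{Delta}
\Delta=\Delta(N,m,\gamma)=\sum_{k=0}^\infty q^kP\{\tau(\gamma)>k\}.
\end{equation}
Thus $\Delta$ is the expected minimum of $\tau(\gamma)$ and an independent geometric time with mean $\gamma$.

\begin{thm}\label{thm1}
There is a constant $C$, depending only on $\eta$, such that the following hold for all $1\le m\le N$ and $\gamma>1$.

{\rm(a)} If $E_\infty T\ge\gamma$, then
$$D_{N,m}(T)\ge\Delta-C\Big(1+\frac{\Delta\log\gamma}{\gamma}\Big).$$

{\rm(b)} If $P_\infty\{T=t\,|\,T\ge t\}\le1/\gamma$ for all $t\ge 1$, then $D_{N,m}(T)\ge\Delta-C$.
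\end{thm}

To see where $U_k$ comes from, average the likelihood ratio of $k$ post-change observations over all sets of size $m$. Given the affected streams, this average has expectation at most $1+U_k$. So there is not yet enough evidence for an alarm while $U_k$ is well below $\gamma$. The geometric time accounts for false alarms that happen to fall after the change.

The proof combines the truncated second moment method of sparse detection \cite{Ing97} with averaging over the change-point, see for example \cite{PT10}. What yields additive precision is a truncation at the passage time $\tau(\gamma)$, weighted by the expected time that remains until passage.

\section{Optimal detection using mixture likelihood ratios}

Call statistics $L_{st}\ge0$, $1\le s\le t$, \emph{admissible} if $L_{st}$ is a non-decreasing function of $\{\xi_{ni}:n\le N,\ s\le i\le t\}$, and if for each $t$ the sequence $L_{tt},L_{t-1,t},\ldots,L_{1t}$ is a $P_\infty$-martingale with mean 1. Let
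$$T_L=\inf\Big\{t:\max_{1\le s\le t}L_{st}\ge\gamma\Big\},\qquad h_t=P_\infty\{T_L=t\,|\,T_L\ge t\}.$$
We show in Lemma \ref{haz} that $h_t\le1/\gamma$. The \emph{completed} rule $T_L^*$ spends what is left of this allowance: at each time $t<T_L$ it stops, independently of the data, with probability $1-q/(1-h_t)$. Under $P_\infty$ it is exactly geometric with mean $\gamma$. Constant false alarm rates are familiar from the design of control charts; see \cite{MCWD95}, and \cite{Ram26} for a recent discussion of such constraints.

We use the likelihood ratio of \cite{XS13,FS16},
\begin{equation}\label{L}
L_{st}=\prod_{n=1}^N\frac{1+p_0e^{W_{nst}}}{1+p_0},\quad\mbox{with }p_0=\frac{p}{16}.
\end{equation}
It is admissible, being a product of independent martingales.

\begin{thm}\label{thm2}
There is a constant $C$, depending only on $\eta$, such that for all $1\le m\le N$ and $\gamma>1$, the completed rule based on {\rm(\ref{L})} satisfies
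$$D_{N,m}(T_L^*)\le\Delta+C.$$
\end{thm}

{\sc Remarks}. 1. By Lemma \ref{basic}(a) below, $\Delta\le C[1+\log(N\gamma)]$. Hence Theorems \ref{thm1}(a) and \ref{thm2} give
\begin{equation}\label{main}
|D^*_{N,m}-\Delta|\le C\quad\mbox{for all }1\le m\le N\mbox{ and }\gamma\ge\log N\log\log N.
\end{equation}
Since $\Delta\le\gamma$, they also give $|D^*_{N,m}-\Delta|\le C(1+\log\Delta)$ for every $\gamma>1$. Among the rules of Theorem \ref{thm1}(b), the minimum delay is within $C$ of $\Delta$ for all parameter values. No moments of $\xi_{nt}$ are assumed.

2. When $\gamma\ge(\log N)^2$, the proof shows that $\Delta$ can be replaced by $E\tau(\gamma)$, and $T_L^*$ by the non-randomized $T_L$.

\medskip
It is natural to hope that (\ref{main}) holds for every $\gamma$. This is false. In the following example the extra term in Theorem \ref{thm1}(a) is unbounded and has the correct order.

\begin{prop}\label{prop1}
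Let $f_0$ be {\rm N}$(0,1)$ and $f_1$ be {\rm N}$(\mu,1)$, with $\mu>0$ fixed. If $m=1$ and $\gamma=\log N\to\infty$, then $\Delta\asymp\gamma$ and $\Delta-D^*_{N,1}\asymp\log\gamma$.
\end{prop}

\section{Normal mean shifts: the delay up to $o(1)$}

In this section $f_0$ is N(0,1) and $f_1$ is N$(\mu,1)$, with $\mu>0$ fixed. Let $b=\log\gamma$ and $m<N$. Let $K(k)$ and $V(k)$ be the mean and variance, under $P_{1,\cN}$ with $\#\cN=m$, of
$$\ell(k)=\sum_{n=1}^N\log\big(1-p+pe^{W_{n1k}}\big).$$
Since $W_{n1k}$ is N$(\pm k\mu^2/2,k\mu^2)$, these are given by one-dimensional normal integrals, which make sense for all real $k>0$. With $\Phi$ the standard normal distribution function, put
\begin{equation}\label{Lambda}
\Lambda=1+\sum_{k=1}^\infty\Phi_k,\qquad\Phi_k=\Phi\bigg(\frac{b-K(k)}{\sqrt{V(k)}}\bigg).
\end{equation}
Let $\bar T$ be the completed rule based on the admissible statistics
$$\bar L_{st}=\frac1N\sum_{j=1}^N\int_0^\infty\prod_{n=1}^N\Big(1-\frac jN+\frac jNe^{vS_{nst}-(t-s+1)v^2/2}\Big)e^{-v}\,dv,\qquad S_{nst}=\sum_{i=s}^tX_{ni}.$$
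It has ARL $\gamma$, and depends on neither $m$ nor $\mu$.

\begin{thm}\label{thm3}
If $N\to\infty$, $b/(\log N)^6\to\infty$ and $m/\log^2(Nb)\to\infty$, then
$$D^*_{N,m}=\Lambda+o(1)\quad\mbox{and}\quad D_{N,m}(\bar T)=\Lambda+o(1).$$
\end{thm}

The conditions hold throughout the setting of \cite{Chan17}, namely
\begin{equation}\label{cal}
m\sim N^{1-\beta},\qquad\log\gamma\sim N^\zeta,\qquad0<\beta<1,\quad0<\zeta<1,
\end{equation}
and there $\Lambda$ can be evaluated. Let $k^*$ be the unique root of $K(k)=b$.

\begin{thm}\label{thm4}
Assume {\rm(\ref{cal})}.

{\rm(a)} If $\beta\le1-\zeta$, then for every $\epsilon>0$,
\begin{equation}\label{ceil}
\lceil k^*-\epsilon\rceil-o(1)\le D^*_{N,m}\le\lceil k^*+\epsilon\rceil+o(1).
\end{equation}
With $\rho$ as in {\rm(\ref{rho})} and $\theta=(\beta-\rho)/(2\rho)$,
$$\mu^2k^*=o(1)+\begin{cases}
0&\mbox{if }\beta<\frac{1-\zeta}2,\\[2pt]
\log3&\mbox{if }\beta=\frac{1-\zeta}2,\\[2pt]
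2\rho\log N+\log2&\mbox{if }\frac{1-\zeta}2<\beta<\frac{3(1-\zeta)}4,\\[2pt]
2\rho\log N+\log4&\mbox{if }\beta=\frac{3(1-\zeta)}4,\\[4pt]
2\rho\log N+\dfrac{\log\log N+c_*}{\theta(1+\theta)}&\mbox{if }\frac{3(1-\zeta)}4<\beta<1-\zeta,
\end{cases}$$
where $c_*=\log[4\pi^{-1}\rho\,\theta^2(1+\theta)^2\sin^2(\pi\theta)]$. If $\beta=1-\zeta$, then
$$\mu^2k^*=2\beta\log N-[1+o(1)]\sqrt{8\beta\log N\log\log N}.$$

{\rm(b)} If $\beta>1-\zeta$, then with $Z$ standard normal,
$$D^*_{N,m}=E\lceil k^\circ+\sigma Z\rceil+o(1),\qquad k^\circ=\frac{2\big[\log\gamma+\log\binom Nm\big]}{m\mu^2},\quad\sigma^2=\frac{4k^\circ}{m\mu^2}.$$
\end{thm}

{\sc Remarks}. 1. In part (a), the minimum delay is $\lceil k^*\rceil+o(1)$ whenever $k^*$ stays away from the positive integers. The passage from one integer to the next is described by (\ref{Lambda}).

2. The third domain splits at $\beta=1-\zeta/2$. Below this value $\sigma\to0$, and the delay still moves in integer steps. Above it $\sigma\to\infty$, and $D^*_{N,m}=k^\circ+\frac12+o(1)$.

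3. We do not obtain an $o(1)$ remainder when $m$ or $\gamma$ is too small for Theorem \ref{thm3}. Those cases are covered by Theorems \ref{thm1} and \ref{thm2}.

\medskip
The main text of \cite{Chan17} takes $\cN$ to be random, each stream belonging to it independently with probability $p\sim N^{-\beta}$. Let $D_N(T)=\sup_\nu E_\nu(T-\nu+1\,|\,T\ge\nu)$ be the delay in that formulation, and $D_N^*$ its infimum subject to $E_\infty T\ge\gamma$.

\begin{prop}\label{prop2}
Let $\log\gamma\sim N^\zeta$ and $p\sim N^{-\beta}$, with $0<\beta,\zeta<1$.

{\rm(a)} If $\beta<1-\zeta$, then {\rm(\ref{ceil})} holds for both $D_N^*$ and $D_N(\bar T)$, with the same expansions of $k^*$.

{\rm(b)} If $\beta>1-\zeta$, then both $D_N^*$ and $D_N(\bar T)$ equal $\gamma(1-p)^N+O(\log\gamma)$.
\end{prop}

The delay in part (b) is $\exp\{[1+o(1)]N^\zeta\}$, because it is dominated by the event that $\cN$ is empty. The polynomial delay stated in Theorem 2(c) of \cite{Chan17} (arXiv version) therefore does not hold for $D_N$. By Theorem \ref{thm4}(b), its exponent is the correct one for $D^*_{N,m}$.

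\section{Proof of Theorem \ref{thm1}}

In this section and the next, $c$ and $C$ are positive constants depending only on $\eta$. Let $B$ range over the non-empty subsets of $\{1,\ldots,m\}$ and let $W_B=\sum_{n\in B}W_n$, so that $U_k=\sum_Bp^{\#B}e^{W_B(k)}$. Write
$$F(k)=P\{\tau(\gamma)>k\},\qquad\kappa=\min\{k:F(k)\le\tfrac12\}.$$
We begin with three lemmas.

\begin{lem}\label{drift}
Let $r\in\{\frac14,\frac12,\frac34\}$, $0<\alpha\le1$ and $j\ge0$, with $\alpha^{-r}e^{-\eta j}\le1$. For constants $c_B\ge0$, not all zero,
$$E\Big[\sum_Bc_B\alpha^{\#B}e^{W_B(j)}\Big]^{-r}\le\alpha^{-r}e^{-\eta j}\Big(\sum_Bc_B\Big)^{-r}.$$
\end{lem}

\begin{proof}
By (\ref{hell}) and the Cauchy--Schwarz inequality, $Ee^{-rW_1(1)}=\int f_0^rf_1^{1-r}\le e^{-\eta}$. We may take $\sum c_B=1$. By convexity of $x^{-r}$, the left side is then at most $\sum_Bc_B(\alpha^{-r}e^{-\eta j})^{\#B}$, and $\#B\ge1$.
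\end{proof}

In particular, for any stopping time $\tau_0$ of the walks, on $\{\tau_0<\infty\}$,
\begin{equation}\label{dr}
E(U_{\tau_0+j}^{-r}\,|\,\mbox{the walks up to }\tau_0)\le e^{-\eta j}U_{\tau_0}^{-r}.
\end{equation}

\begin{lem}\label{basic}
Let $A\ge A'\ge1$.

{\rm(a)} $P\{\tau(A)>k\}\le(A/p)^{1/2}e^{-\eta k}$, and $E[\tau(A)-\tau(A')]\le C[1+\log(A/A')]$.

{\rm(b)} $\sum_{k\ge1}E\min\{(U_k/A)^{1/2},(A/U_k)^{1/2}\}\le C$.

{\rm(c)} $F(j\kappa)\le Ce^{-cj}$ for $j=0,1,2,\ldots$.
\end{lem}

\begin{proof}
(a) Apply Markov's inequality and (\ref{dr}) with $r=\frac12$. Taking $\tau_0=0$ and noting $U_0\ge p$ gives the first claim. Taking $\tau_0=\tau(A')$ gives $P\{\tau(A)-\tau(A')>j\}\le\min\{1,(A/A')^{1/2}e^{-\eta j}\}$, which we sum over $j$.

(b) By (\ref{dr}) at the first visit of $U_k$ to $[y,ey)$, the expected number of visits to this interval is at most $e^{1/2}/(1-e^{-\eta})$. Sum over $y=Ae^i$, $i\in\mathbb Z$.

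(c) For $i\ge 0$, restart the walks at time $i\kappa$, and call the block $(i\kappa,(i+1)\kappa]$ successful if the restarted $U$ reaches $\gamma$ within it. Blocks are successful independently, each with probability at least $\frac12$. Condition on the steps in a successful block. At the moment of success the original $U$ equals $\sum_Bc_Be^{W_B(i\kappa)}$, where the $c_B$ are determined by these steps and $\sum c_B\ge\gamma$. By Lemma \ref{drift} it is below $\gamma$ with probability at most $e^{-\eta i}$. The blocks with $j\le i<2j$ thus give $F(2j\kappa)\le2^{-j}+je^{-\eta j}$.
\end{proof}

Fix a stopping rule $T$ with $D=D_{N,m}(T)<\infty$, and let
$$G_\nu=P_\infty\{T\ge\nu\},\qquad e_\nu(A)=\sum_{k\ge0}P\{\tau(A)>k\}G_{\nu+k}-DG_\nu.$$
The next lemma is the main step.

\begin{lem}\label{key}
If $A\ge1$, $0\le w_\nu\le1$ and $\sum_\nu w_\nu G_\nu<\infty$, then
$$\sum_\nu w_\nu e_\nu(A)\le C\Big(A\sum_\nu w_\nu G_\nu\Big)^{1/2}.$$
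\end{lem}

\begin{proof}
Write $\tau=\tau(A)$. As $|e_\nu(A)|\le(E\tau+D)G_\nu$, we may assume that only finitely many $w_\nu$ are non-zero. Let $\ave$ denote the average over sets of size $m$. For such a set $\cN$, let
$$W_{\cN st}=\sum_{n\in\cN}W_{nst},\qquad U_{\cN st}=\prod_{n\in\cN}(1+pe^{W_{nst}})-1,\qquad\tau_{\cN\nu}=\inf\{k\ge1:U_{\cN,\nu,\nu+k-1}\ge A\}.$$
Under $P_{\nu,\cN}$ the time $\tau_{\cN\nu}$ has the law of $\tau$, and is independent of $\{T\ge\nu\}$. For $t\ge\nu$ and $k=t-\nu+1$, define
$$y_{\cN\nu t}=e^{W_{\cN\nu t}}E_{\nu,\cN}[(\tau_{\cN\nu}-k)^+\,|\,\mbox{data up to }t],\qquad Y_{\nu t}=\ave_\cN\,(y_{\cN\nu t}-E_\infty y_{\cN\nu t}).$$
The variable $y_{\cN\nu t}$ depends only on the streams in $\cN$ at times $\nu,\ldots,t$, and $E_\infty y_{\cN\nu t}=E(\tau-k)^+$.

\emph{Step 1: reduction to a second moment.} Use $k\ge\min(k,\tau_{\cN\nu})=\tau_{\cN\nu}-(\tau_{\cN\nu}-k)^+$ with $k=T-\nu+1$, and change measure on each event $\{T=t\}$. This gives
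$$DG_\nu\ge E_{\nu,\cN}(T-\nu+1)^+\ge G_\nu E\tau-\sum_{t\ge\nu}E_\infty(y_{\cN\nu t}\bI_{\{T=t\}}).$$
The same identity for the minimum, with $\tau$ independent of $T$, gives
$$\sum_{k\ge0}P\{\tau>k\}G_{\nu+k}=G_\nu E\tau-\sum_{t\ge\nu}(E_\infty y_{\cN\nu t})P_\infty\{T=t\}.$$
Subtracting and averaging over $\cN$, we get $e_\nu(A)\le\sum_{t\ge\nu}E_\infty(Y_{\nu t}\bI_{\{T=t\}})$. Put $Y_t=\sum_{\nu\le t}w_\nu\bI_{\{T\ge\nu\}}Y_{\nu t}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sum_\nu w_\nu e_\nu(A)\le\sum_tE_\infty(Y_t\bI_{\{T=t\}})\le\Big(\sum_tE_\infty Y_t^2\Big)^{1/2}.
\end{equation}

\emph{Step 2: the remaining time.} Let $\psi(x)=\min(x^{1/4},x^{3/4})$ and $\psi_{\cN st}=\psi(A/U_{\cN st})$. For $k\ge1$ we have $(\tau-k)^+\le\sum_{j\ge0}\psi(A/U_{k+j})$. Applying (\ref{dr}) with $r=\frac14$ and with $r=\frac34$,
\begin{equation}\label{y}
0\le y_{\cN\nu t}\le Ce^{W_{\cN\nu t}}\psi_{\cN\nu t}.
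\end{equation}
Moreover $y_{\cN\nu t}$ is bounded, since it vanishes unless $U_{\cN\nu t}<A$, and $e^{W_{\cN\nu t}}\le p^{-m}U_{\cN\nu t}$.

\emph{Step 3: cross terms.} Let $\nu\le s\le t$. Since $Y_{st}$ has mean zero and is independent of $\{T\ge s\}$,
$$E_\infty(\bI_{\{T\ge s\}}Y_{\nu t}Y_{st})=\ave_{\cN,\cN'}E_\infty[\bI_{\{T\ge s\}}y_{\cN\nu t}(y_{\cN'st}-E_\infty y_{\cN'st})].$$
If $\cN$ and $\cN'$ are disjoint, then the last factor is independent of the others, and the term is zero. Otherwise we drop $-E_\infty y_{\cN'st}$ and enlarge $\{T\ge s\}$ to $\{T\ge\nu\}$, which bounds the term by $G_\nu E_\infty(y_{\cN\nu t}y_{\cN'st})$.

Now apply (\ref{y}), and integrate out the observations at times $\nu,\ldots,s-1$. The factor $e^{W_{\cN,\nu,s-1}}$ gives those in $\cN$ the density $f_1$. So Lemma \ref{drift} applies, with $\sum c_B=U_{\cN st}$ and $r=\frac14,\frac34$, and yields
$$E_\infty(y_{\cN\nu t}y_{\cN'st})\le Ce^{-\eta(s-\nu)}E_\infty(e^{W_{\cN st}+W_{\cN'st}}\psi_{\cN st}\psi_{\cN'st}).$$
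Since $2\psi_{\cN st}\psi_{\cN'st}\le\psi_{\cN st}^2+\psi_{\cN'st}^2$, by symmetry we may replace $\psi_{\cN st}\psi_{\cN'st}$ by $\psi_{\cN st}^2$. The streams in $\cN'\setminus\cN$ then integrate out, leaving $e^{W_{\cN\cap\cN',s,t}}$ in place of $e^{W_{\cN'st}}$. A uniformly chosen $\cN'$ contains a given set of size $i$ with probability at most $p^i$, so that
$$\ave_{\cN'}\ \bI_{\{\cN\cap\cN'\ne\emptyset\}}e^{W_{\cN\cap\cN',s,t}}\le U_{\cN st}.$$
We conclude that, with $j=t-s+1$,
$$E_\infty(\bI_{\{T\ge s\}}Y_{\nu t}Y_{st})\le CG_\nu e^{-\eta(s-\nu)}E[U_j\psi^2(A/U_j)].$$
Finally $U_j\psi^2(A/U_j)=A\min\{(U_j/A)^{1/2},(A/U_j)^{1/2}\}$. Multiply by $2w_\nu w_s\le2w_\nu$, and sum over $t$ by Lemma \ref{basic}(b), then over $s$ and $\nu$. This gives $\sum_tE_\infty Y_t^2\le CA\sum_\nu w_\nu G_\nu$, and the lemma follows from (\ref{CS}).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}(b)}]
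The hypothesis gives $G_{\nu+k}\ge q^kG_\nu$. Hence $e_\nu(\gamma)\ge(\Delta-D)G_\nu$ and $\sum_\nu G_\nu\ge\gamma$. By Lemma \ref{key} with $w_\nu=\bI_{\{\nu\le j\}}$, we have $\Delta-D\le C(\gamma/\sum_{\nu\le j}G_\nu)^{1/2}$. Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}(a)}]
By Lemma \ref{basic}(c), $\Delta\le C\min(\gamma,\kappa)$. We may assume that $\Delta\ge2$ and $\kappa\ge4$, the claim being trivial otherwise. Then $\gamma\ge2$. We may also assume $E_\infty T<\infty$, since truncating $T$ at a large constant does not increase its delay.

We construct weights on the change-points under which the shape of the run length distribution drops out. Let $H(j)=\sum_{k\ge1}q^kF(j+k)$. It decreases to 0, and
\begin{equation}\label{H}
H(0)=\Delta-1,\qquad F(j)=q^{-1}H(j-1)-H(j)\quad(j\ge1).
\end{equation}
For $0\le j\le\kappa/2$ we have $H(j)\ge\frac12\sum_{1\le k<\kappa/2}q^k\ge c\min(\gamma,\kappa)$. Hence
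\begin{equation}\label{Hs}
H(j)\asymp\Delta\asymp\min(\gamma,\kappa)\quad\mbox{for }0\le j\le\kappa/2.
\end{equation}
Consider a renewal process with its first epoch at 1, whose gaps exceed $j$ with probability $H(j)/H(0)$. Let $u_\nu$ be the probability of an epoch at $\nu$. Decomposing by the last epoch up to time $t$,
\begin{equation}\label{ren}
\sum_{\nu\le t}u_\nu H(t-\nu)=H(0),\qquad t\ge1.
\end{equation}
Let $\Sigma=\sum_\nu u_\nu G_\nu$. We claim that
\begin{equation}\label{uS}
u_\nu\le C/\Delta\quad(\nu\ge2),\qquad\Sigma\ge c\gamma/\Delta.
\end{equation}
By (\ref{Hs}) and (\ref{ren}), any $\kappa$ consecutive $u_\nu$ have sum at most $C$. By (\ref{H}), a gap equals $j$ with probability at most $F(j)/H(0)$. So for $\nu\ge2$, Lemma \ref{basic}(c) gives $u_\nu\le H(0)^{-1}\sum_{1\le j<\nu}F(j)u_{\nu-j}\le C/\Delta$. Next, multiply (\ref{ren}) by $G_t$, use $G_t\le G_\nu$ and sum over $t$:
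$$\gamma H(0)\le\Sigma\sum_{j\ge0}H(j)\le\Sigma\sum_{k\ge1}kF(k)\le C\kappa^2\Sigma.$$
This proves the second part of (\ref{uS}) when $\kappa\le\gamma$. When $\kappa>\gamma$ it follows from $\Sigma\ge1$ and (\ref{Hs}).

By (\ref{H}) and (\ref{ren}),
$$\sum_{\nu\le t}u_\nu F(t-\nu)-\Delta u_t=\begin{cases}-H(0)&\mbox{if }t=1,\\H(0)/(\gamma-1)&\mbox{if }t\ge2.\end{cases}$$
Multiply by $G_t$ and sum. Since $\sum_{t\ge2}G_t=E_\infty T-1\ge\gamma-1$, we obtain
$$(\Delta-D)\Sigma\le\sum_\nu u_\nu e_\nu(\gamma).$$
For the term $\nu=1$, use Lemma \ref{key} with $A=1$ and $w_\nu=\bI_{\{\nu=1\}}$, together with Lemma \ref{basic}(a):
$$e_1(\gamma)\le e_1(1)+E[\tau(\gamma)-\tau(1)]\le C(1+\log\gamma).$$
For the other terms, Lemma \ref{key} with $w_\nu=c\Delta u_\nu\bI_{\{\nu\ge2\}}$ gives $\sum_{\nu\ge2}u_\nu e_\nu(\gamma)\le C(\gamma\Sigma/\Delta)^{1/2}$. Dividing by $\Sigma$ and using (\ref{uS}), we get $\Delta-D\le C(1+\log\gamma)\Delta/\gamma+C$. As $\Delta\le\gamma$, the proof is complete.
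\end{proof}

\section{Proof of Theorem \ref{thm2}}

The first lemma justifies the definition of the completed rule.

\begin{lem}\label{haz}
For admissible statistics, $h_t\le1/\gamma$ for all $t$.
\end{lem}

\begin{proof}
The event $\{\max_sL_{st}\ge\gamma\}$ is increasing in the independent variables $\xi_{ni}$, and $\{T_L\ge t\}$ is decreasing. By Harris's inequality (see \cite{EPW67}), the probability of their intersection is at most the product of their probabilities. The first event has probability at most $1/\gamma$, by Doob's maximal inequality.
\end{proof}

Now let $L_{st}$ be as in (\ref{L}). Work under $P_{1,\cN}$ with $\cN=\{1,\ldots,m\}$, and identify $W_n(k)$ with $W_{n1k}$. Let $\tau=\tau(\gamma)$ and $\tau_L=\inf\{k\ge1:L_{1k}\ge\gamma\}$.

\begin{lem}\label{one}
$E(\tau_L-\tau)^+\le C$.
\end{lem}

\begin{proof}
For $n\le m$ let $\omega_{nk}=p_0e^{W_n(k)}/(1+p_0e^{W_n(k)})$, and let $\lambda_k=E\omega_{1k}$. Being a concave function of the martingale $e^{-W_n(k)}$, the sequence $1-\omega_{nk}$ is a supermartingale. Hence $\lambda_k$ is non-decreasing, and $M_k=\prod_{n\le m}(1-\omega_{nk}/2)$ is a positive supermartingale with $EM_k\le e^{-m\lambda_k/2}$. Let $\Theta=\sup_ke^{m\lambda_k/4}M_k$. Applying the maximal inequality on each interval $\{k:i\le m\lambda_k<i+1\}$,
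\begin{equation}\label{Theta}
P\{\Theta>x\}\le x^{-1}\sum_{i\ge0}e^{(i+1)/4-i/2}\le6/x.
\end{equation}
Let $U_k'$ be $U_k$ with $p$ replaced by $p_0/2=p/32$. Then $\prod_{n\le m}(1+p_0e^{W_n(k)})=(1+U_k')/M_k$.

For an unaffected stream, a change of measure gives
$$E_{1,\cN}\frac{1+p_0}{1+p_0e^{W_{n1k}}}=(1+p_0)[1-p_0(1-\lambda_k)]\le1+2p_0\lambda_k.$$
The product of these over $n>m$ is at most $e^{m\lambda_k/8}$.

Let $j_0=\lceil\eta^{-1}\log21\rceil$ and $k\ge j_0$. Then $P\{e^{W_1(k)}<48\}\le\sqrt{48}\,e^{-\eta k}\le\frac13$. On the complementary event $\omega_{1k}\ge12p_0$, as $p_0\le\frac1{16}$. Hence $\lambda_k\ge8p_0$ and $(1+p_0)^m\le e^{m\lambda_k/8}$. Markov's inequality for $1/L_{1k}$ now gives
\begin{equation}\label{cond}
P_{1,\cN}\{L_{1k}<\gamma\,|\,\mbox{the streams in }\cN\}\le\frac{\gamma e^{m\lambda_k/4}M_k}{1+U_k'}\le\frac{\gamma\Theta}{U_k'},\qquad k\ge j_0.
\end{equation}

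Let $\Gamma=\sum_{j\ge j_0}e^{\eta j/2}(\gamma/U'_{\tau+j})^{1/2}$. By Lemma \ref{drift}, applied from time $\tau$ with $r=\frac12$ and $\alpha=\frac1{32}$, we have $E\Gamma\le C$. Since $\tau$ is determined by the streams in $\cN$, we may take $k=\tau+j$ in (\ref{cond}). By (\ref{Theta}),
$$E(\tau_L-\tau)^+\le j_0+E\sum_{j\ge j_0}\min(1,\Theta\Gamma^2e^{-\eta j})\le C+CE\log^+(\Theta\Gamma^2)\le C.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm2}}]
Fix $\nu$ and $\cN$, and write $T=T_L^*$. The law of $\xi_{nt}$ under $f_1$ has the increasing density $e^x$ with respect to its law under $f_0$. We can therefore construct i.i.d.\ pairs $(\xi^0_{nt},\xi^1_{nt})$ with these two marginals and $\xi^0_{nt}\le\xi^1_{nt}$. Realize $P_{\nu,\cN}$ by using $\xi^1_{nt}$ for $n\in\cN$, $t\ge\nu$, and $\xi^0_{nt}$ elsewhere. Let $T^0$ be the same rule, with the same randomization, applied to the $\xi^0_{nt}$ throughout. Then
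\begin{equation}\label{coup}
T\le T^0,\qquad\{T\ge\nu\}=\{T^0\ge\nu\}.
\end{equation}
Let $P^*$ denote probability conditional on this event. Under $P^*$, the time $R=T^0-\nu+1$ is geometric with mean $\gamma$, and the pairs at times $t\ge\nu$ keep their law.

For any set $\cN'$ of size $m$, let $\tau_{\cN'}$ be $\tau(\gamma)$ computed from $\xi^1_{nt}$, $n\in\cN'$, $t\ge\nu$. By Lemma \ref{one},
\begin{equation}\label{min}
E^*(T-\nu+1)\le E^*\min(R,\tau_\cN)+C.
\end{equation}

Case 1: $\gamma\ge1/p$. We have $E^*\min(R,\tau_\cN)\le E\tau$. By Lemma \ref{basic}(a),
$$0\le E\tau-\Delta\le\gamma^{-1}\sum_kkF(k)\le C\gamma^{-1}[1+\log(\gamma/p)]^2\le C.$$
This argument also applies whenever $\gamma\ge(\log N)^2$, and it does not use the completion.

Case 2: $\gamma<1/p$. Take $J=\lfloor N/m\rfloor\ge1/(2p)$ disjoint sets $\cN_1,\ldots,\cN_J$ of size $m$. As $T^0$ is symmetric in the streams, each $(R,\tau_{\cN_i})$ has the same law as $(R,\tau_\cN)$. The $\tau_{\cN_i}$ are i.i.d.\ under $P^*$, so $J^{-1}\sum_i\bI_{\{\tau_{\cN_i}>k\}}$ has mean $F(k)$ and variance at most $F(k)/J$. Therefore
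\begin{equation}\label{dec}
P^*\{R>k,\tau_\cN>k\}=E^*\Big(\bI_{\{R>k\}}\frac1J\sum_{i=1}^J\bI_{\{\tau_{\cN_i}>k\}}\Big)\le P^*\{R>k\}F(k)+\sqrt{F(k)/J}.
\end{equation}
Summing over $k\ge0$ and using Lemma \ref{basic}(a),
$$E^*\min(R,\tau_\cN)\le\Delta+C\sqrt p\,[1+\log(1/p)]\le\Delta+C.$$
In both cases the theorem follows from (\ref{min}).
\end{proof}

\section{Proof of Theorem \ref{thm3}}

From here on, constants may depend on $\mu$. Let $Q=P_{1,\cN}$, $I=\mu^2/2$, $a=\log[(1-p)/p]$, and
$$\omega(x)=\frac{e^x}{1+e^x},\qquad g(x)=(1+e^{-x})\log(1+e^x)-1.$$
Let $Y\sim{\rm N}(Ik-a,2Ik)$ and $Y_0\sim{\rm N}(-Ik-a,2Ik)$. Apart from the constant $\log(1-p)$, a summand of $\ell(k)$ is distributed as $\log(1+e^Y)$ if its stream is affected, and as $\log(1+e^{Y_0})$ if not.

\begin{lem}\label{mom}
The function $K$ is strictly increasing and convex, with $K(0)=0$, $K'\le mI$ and
\begin{equation}\label{K}
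K(k)=m[Eg(Y)+1+p^{-1}\log(1-p)].
\end{equation}
For $k\ge1$,
\begin{equation}\label{KV}
K(k)/k\le K'(k)\le CK(k),\qquad cK'(k)\le V(k)\le2kK'(k),
\end{equation}
and the third absolute central moments of the summands of $\ell(k)$ add up to at most $Ck^{3/2}K'(k)$.
\end{lem}

\begin{proof}
For $\varphi\ge0$, a change of measure gives $(N-m)E\varphi(Y_0)=mE[e^{-Y}\varphi(Y)]$. This yields (\ref{K}), and also
\begin{equation}\label{sq}
mE\omega^2(Y)+(N-m)E\omega^2(Y_0)=m\lambda(k),\qquad\lambda(k):=E\omega(Y).
\end{equation}
Since $g'+g''=\omega$, differentiating (\ref{K}) gives $K'(k)=mI\lambda(k)$, an instance of the relation between information and estimation in \cite{GSV05}. As in Lemma \ref{one}, $\lambda$ is non-decreasing. So $K$ is convex, and $K(k)\le kK'(k)$. From $\omega(x+y)\le\omega(x)(1+e^y)$ we get $\lambda(k)\le(1+e^I)\lambda(k-\frac12)$. Hence $K'(k)\le CK'(k-\frac12)\le2CK(k)$.

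The function $\log(1+e^x)$ has derivative $\omega$. For $Z$ standard normal, the Gaussian Poincar\'e inequalities \cite{Pis86} state that $E|\varphi(Z)-E\varphi(Z)|^r\le C_rE|\varphi'(Z)|^r$ for $r=2,3$, with $C_2=1$. Together with (\ref{sq}), these give the upper bounds on $V$ and on the third moments.

For the lower bound on $V$, let $Y'$ be an independent copy of $Y$. On $\{Y\ge EY,\ Y'\le EY-1\}$ we have $\log(1+e^Y)-\log(1+e^{Y'})\ge\omega(Y-1)\ge\omega(Y)/e$. As $\omega$ is increasing,
$${\rm Var}\log(1+e^Y)\ge\tfrac12e^{-2}\Phi(-1/\mu)E\omega^2(Y).$$
The same holds for $Y_0$, and we apply (\ref{sq}) again.
\end{proof}

\begin{lem}\label{clt}
Under the conditions of Theorem {\rm\ref{thm3}}, if $1\le\delta=O(\log(Nb))$, then
$$\sum_{k\ge1}\ \sup_{|y-b|\le\delta}|Q\{\ell(k)<y\}-\Phi_k|\to0.$$
\end{lem}

\begin{proof}
Let $k_1=32I^{-1}\log N$, and first take $k\le k_1$. If $K(k)\le b/2$, then by Chebyshev's inequality and (\ref{KV}), both probabilities are within $Ck/b$ of 1. If $K(k)>b/2$, then $V(k)\ge cb/k$. By the Berry--Esseen theorem and Lemma \ref{mom}, the difference is then at most
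$$C(k^{3/2}+\delta)/\sqrt{V(k)}\le C(k^2+\delta k^{1/2})/\sqrt b.$$
These bounds sum to $o(1)$ over $k\le k_1$, because $b/(\log N)^6\to\infty$.

For larger $k$, write
\begin{equation}\label{rep}
\ell(k)=R_k-\cH+\varepsilon_k,\qquad R_k=\sum_{n\in\cN}W_{n1k}\sim{\rm N}(mIk,2mIk),
\end{equation}
where $\cH=-m\log p-(N-m)\log(1-p)$ and
$$\varepsilon_k=\sum_{n\in\cN}\log(1+e^{a-W_{n1k}})+\sum_{n\notin\cN}\log(1+e^{W_{n1k}-a})\ge0.$$
From $\log(1+x)\le4x^{1/4}$ and $|a|\le\log N$ we get $\|\varepsilon_k\|_2\le4N^{5/4}e^{-Ik/8}$. Hence $\sum_{k>k_1}\|\varepsilon_k\|_2\to0$. The mean and standard deviation of $\ell(k)$ differ from those of $R_k-\cH$ by at most $\|\varepsilon_k\|_2$, so
\begin{equation}\label{PhiR}
\sum_{k>k_1}|\Phi_k-Q\{R_k<b+\cH\}|\to0.
\end{equation}

The N$(mIk,2mIk)$ density at a given point is unimodal as a function of real $k>0$. Its integral over $k$ is at most $1/(mI)$, and its maximum over $k\ge1$ is at most $C/\sqrt m$. Therefore
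\begin{equation}\label{green}
\sup_x\sum_{k\ge1}Q\{|R_k-x|\le2\delta\}\le C\delta/\sqrt m\to0.
\end{equation}
For $|y-b|\le\delta$, the events $\{\ell(k)<y\}$ and $\{R_k<b+\cH\}$ agree unless $\varepsilon_k>1$ or $|R_k-b-\cH|\le2\delta$. The lemma now follows from (\ref{PhiR}) and (\ref{green}).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm3}}]
Let $k_2=\lceil(Nb)^2\rceil$. By (\ref{rep}) and $\cH\le N$, for $N$ large,
\begin{equation}\label{tail}
\sum_{k>k_2}Q\{\ell(k)<b+2\log(Nk)\}\le\sum_{k>k_2}Q\{R_k<mIk/2\}\to0.
\end{equation}
By Lemma \ref{clt}, $\sum_{k>k_2}\Phi_k\to0$ as well.

\emph{Lower bound.} Let $E_\infty T\ge\gamma$. Following \cite{Lai95} and \cite[Lemma 1]{Chan17}, choose $s$ with $P_\infty\{T<s+k_2\,|\,T\ge s\}\le k_2/\gamma$. If there were no such $s$, we would have $E_\infty T<k_2\sum_{j\ge0}(1-k_2/\gamma)^j=\gamma$.

Let $P_{s,m}=\ave_\cN P_{s,\cN}$. Its likelihood ratio with respect to $P_\infty$ at time $t$ satisfies
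$$\ave_\cN e^{W_{\cN st}}\le(N+1)\prod_{n=1}^N(1-p+pe^{W_{nst}}).$$
To see this, expand the product, and note that the Binomial$(N,p)$ distribution gives mass at least $1/(N+1)$ to its mode $m$. Split according to whether the likelihood ratio at time $s+k-1$ exceeds $\gamma/k_2^3$. For $1\le k\le k_2$ and $\delta=\log[(N+1)k_2^3]$, this gives
$$P_{s,m}\{T-s+1\le k\,|\,T\ge s\}\le k_2^{-2}+Q\{\ell(k)\ge b-\delta\}.$$
Summing the complementary probabilities and applying Lemma \ref{clt},
\begin{equation}\label{low}
D_{N,m}(T)\ge E_{s,m}(T-s+1\,|\,T\ge s)\ge\Lambda-o(1),
\end{equation}
uniformly in $T$.

\emph{Upper bound.} Let $\varphi(v)=\sum_n\log(1-p+pe^{vS_{n1k}-kv^2/2})$, so that $\varphi(\mu)=\ell(k)$. The function
$$\varphi(v)+Nkv^2/2=\sum_n\log[(1-p)e^{kv^2/2}+pe^{vS_{n1k}}]$$
is convex. Hence $e^{\varphi(\mu+x)}+e^{\varphi(\mu-x)}\ge2e^{\ell(k)-Nkx^2/2}$. In $\bar L_{1k}$, keep only the term $j=m$ and the range $|v-\mu|\le(Nk)^{-1/2}$. For $N$ large this gives, for all data and all $k$,
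\begin{equation}\label{adapt}
\log\bar L_{1k}\ge\ell(k)-2\log(Nk).
\end{equation}
Considering only windows that start at the change-point, we get
$$D_{N,m}(\bar T)\le1+\sum_{k\ge1}Q\{\ell(k)<b+2\log(Nk)\}.$$
The right side is $\Lambda+o(1)$, by (\ref{tail}) and Lemma \ref{clt}.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

We first locate $k^*$. Write $u=Ik$, so that $\mu^2k=2u$ and $Y\sim{\rm N}(u-a,2u)$. Here $a=\beta\log N+o(1)$, and $1+p^{-1}\log(1-p)\sim-p/2$. As $K$ is increasing, it suffices to compare $K(k)$ with $b$ on either side of the claimed value.

\medskip
Case 1: $\beta\le\frac{3(1-\zeta)}4$. By exponential tilting, $Eg(Y)=e^{2u-a}E[e^{-\tilde Y}g(\tilde Y)]$ with $\tilde Y\sim{\rm N}(3u-a,2u)$. The function $e^{-x}g(x)$ is bounded, with limit $\frac12$ at $-\infty$ and $0$ at $\infty$. Hence for $u>0$ fixed or tending to infinity, (\ref{K}) gives
$$K(k)=\frac{m^2}{2N}\Big\{e^{2u}\Big[\Phi\Big(\frac{a-3u}{\sqrt{2u}}\Big)+o(1)\Big]-1\Big\},\qquad\mbox{while}\quad\frac{2Nb}{m^2}\sim2N^{2\beta+\zeta-1}.$$
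For fixed $u$ the factor $\Phi$ tends to 1, and this settles $\beta\le\frac{1-\zeta}2$. For $\beta>\frac{1-\zeta}2$ take $u=\rho\log N+O(1)$, so that
$$a-3u=2[\tfrac{3(1-\zeta)}4-\beta]\log N+O(1).$$
The factor $\Phi$ tends to 1 if $\beta<\frac{3(1-\zeta)}4$, and to $\frac12$ if $\beta=\frac{3(1-\zeta)}4$. Since $2\beta+\zeta-1=2\rho$, we obtain the constants $\log2$ and $\log4$.

\medskip
Case 2: $\frac{3(1-\zeta)}4<\beta<1-\zeta$. By (\ref{rho}), $0<\theta<1$ and $(\beta-\rho)^2/(4\rho)=1-\zeta-\beta$. Take $u=\rho\log N+v$ with $v=O(\log\log N)$. Then $(a-u)/(2u)\to\theta$, and by dominated convergence,
$$Eg(Y)=\frac{e^{-(a-u)^2/(4u)}}{\sqrt{4\pi u}}\int g(x)e^{-\frac{a-u}{2u}x-\frac{x^2}{4u}}dx\sim\frac{N^{-(1-\zeta-\beta)}e^{\theta(1+\theta)v}}{\sqrt{4\pi\rho\log N}}\int g(x)e^{-\theta x}dx.$$
Integration by parts and $g'+g''=\omega$ give
$$\theta(1+\theta)\int g(x)e^{-\theta x}dx=\int\omega(x)e^{-\theta x}dx=\frac{\pi}{\sin(\pi\theta)}.$$
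Now $b/m\sim N^{-(1-\zeta-\beta)}$ and $p=o(b/m)$. So $K(k)=b$ at $2\theta(1+\theta)v=\log\log N+c_*+o(1)$.

\medskip
Case 3: $\beta=1-\zeta$. Here $b/m\to1$. Take $u=a-z\sqrt{2a\log a}$ with $z>0$ fixed. We have $(x-1)^+\le g(x)\le x^++e^{-|x|}$ and $Ee^{-|Y|}\to0$. Both $E(Y-1)^+$ and $EY^+$ equal $a^{(1-z^2)/2+o(1)}$. Thus $K(k)/b$ tends to $\infty$ if $z<1$, and to 0 if $z>1$.

\medskip
We next prove (\ref{ceil}). In all three cases $k^*=O(\log N)$, $b=O(m)$ and $\cH=O(m\log N)$. Fix a large constant $M$. For $k>M\log N$, (\ref{rep}) gives $K(k)\ge b+mIk/2$, while $V(k)\le2mIk$. These $k$ contribute $o(1)$ to $\Lambda$. For $1\le k\le M\log N$ with $|k-k^*|\ge\epsilon$, the monotonicity of $K(k)/k$ gives
$$|K(k)-b|\ge\frac{\epsilon\max\{K(k),b\}}{M\log N}.$$
Since $V(k)\le CkK(k)$, we get $|\Phi_k-\bI_{\{k<k^*\}}|=O((\log N)^3/b)$ for these $k$. Summing over $k$ and applying Theorem \ref{thm3} proves (\ref{ceil}).

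\medskip
Case 4: $\beta>1-\zeta$. For $k\le k_1$ we have $K(k)\le mIk\le b/2$, so both $\Phi_k$ and $Q\{R_k<mIk^\circ\}$ are $1-O(k/b)$. For $k>k_1$ we use (\ref{PhiR}), (\ref{green}) and $0\le\cH-\log\binom Nm\le\log(N+1)$. With $d=\sqrt{2/(mI)}$, these give
$$\Lambda+o(1)=\sum_{k\ge0}Q\{R_k<mIk^\circ\}=\sum_{k\ge0}P\{k-dZ\sqrt k<k^\circ\}=E\lceil\vartheta\rceil,$$
where $\sqrt\vartheta=dZ/2+\sqrt{k^\circ+d^2Z^2/4}$. As $\sigma=d\sqrt{k^\circ}$, we have $|\vartheta-k^\circ-\sigma Z|\le d^2Z^2$.

So $\lceil\vartheta\rceil$ and $\lceil k^\circ+\sigma Z\rceil$ differ by at most $1+d^2Z^2$. They agree unless $d^2Z^2>d^{3/2}$, or $k^\circ+\sigma Z$ is within $d^{3/2}$ of an integer. The latter event has probability at most $Cd^{3/2}(1+1/\sigma)$. Since $\sigma\ge d$ and $d\to0$, both probabilities vanish. Part (b) follows from Theorem \ref{thm3}. \qed

\appendix
\section{Proof of Proposition \ref{prop1}}

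The idea is to buy run length with a short initial period in which no alarm is allowed, and to compensate the change-points in that period with a lower threshold.

Here $\tau(A)$ is the passage time of a single walk over $\log(NA)$. Let $\tau=\tau(\gamma)$ and $\tau'=\tau(\gamma^{2/3})$. By the law of large numbers and tightness of the overshoot, $\tau'/\gamma\to1/I$ and $(\tau-\tau')/\log\gamma\to1/(3I)$ in probability. Hence $\Delta\asymp\gamma$, and Theorem \ref{thm1}(a) gives $\Delta-D^*_{N,1}\le C\log\gamma$.

For the reverse inequality let $d=\lfloor\epsilon\log\gamma\rfloor$, with $0<\epsilon<1$. Let $R$ be an independent geometric time with mean $\gamma-d$, and let $q_1=1-1/(\gamma-d)$. Since $q^k-q_1^k\ge kq_1^{k-1}d/\gamma^2$, for $N$ large,
\begin{equation}\label{gain}
\Delta-E\min(\tau,R)=E\sum_{k<\tau}(q^k-q_1^k)\ge cd,\qquad\Delta-E\min(\tau',R)\ge E\sum_{\tau'\le k<\tau}q^k\ge c\log\gamma,
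\end{equation}
with $c$ not depending on $\epsilon$.

Let $x=\log(N\gamma^{2/3})\ge\gamma$. Consider the rule that stops at the first $t>d$ for which
$$\max_{s\le t}\frac1N\sum_{n=1}^Ne^{W_{nst}}\ge2\gamma\quad\mbox{or}\quad\max_nW_{n1t}\ge x.$$
For every $t$,
$$P_\infty\{W_{n1t}\ge x\}=\Phi\Big(-\frac{x+It}{\sqrt{2It}}\Big)\le\Phi(-\sqrt{2x})\le\frac{e^{-x}}{\sqrt x}.$$
So the stopping condition holds at time $t$ with $P_\infty$-probability at most $(2\gamma)^{-1}+\gamma^{-7/6}\le1/\gamma$. It is an increasing event. As in Lemma \ref{haz}, the rule can be completed to a rule $T$ such that $T-d$ is geometric with mean $\gamma-d$ under $P_\infty$. Thus $E_\infty T=\gamma$.

If $\nu>d$, we use the first stopping condition. By (\ref{coup}), (\ref{dec}) with $J=N$, and Lemma \ref{basic}(a), the delay is at most $E\min(\tau,R)+C$.

If $\nu\le d$, we use the second. Let $n$ be the affected stream, and compute $\tau'$ from its observations after time $d$. At time $d+\tau'$ the sum $W_{n1t}$ is at least $x-|W_{n1d}|$. The expected further time needed to reach $x$ is at most $C(1+E|W_{n1d}|)\le C(1+d)$. Using (\ref{coup}) and (\ref{dec}) from time $d+1$, the delay is at most $E\min(\tau',R)+C(1+d)$.

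By (\ref{gain}), for $\epsilon$ small enough, both bounds are at most $\Delta-c'\log\gamma$ for some $c'>0$ and all large $N$. \qed

\section{Proof of Proposition \ref{prop2}}

The event $\{T\ge\nu\}$ is independent of $\cN$, so conditioning on it does not alter the law of $\cN$. By (\ref{coup}), the delay of $\bar T$ is at most $\gamma$ for every $\cN$.

(a) Let ${\cal M}=\{m:|m-Np|\le Np/\log N\}$. As $1-\beta>\zeta$, the Chernoff bound gives
$$P\{\#\cN\notin{\cal M}\}\le2\exp\{-Np/(3\log^2N)\}=o(1/\gamma).$$
Theorems \ref{thm3} and \ref{thm4} hold along every sequence $m\sim N^{1-\beta}$, and hence uniformly over $m\in{\cal M}$. In particular $k^*$ varies by $o(1)$ over ${\cal M}$. The upper bound for $D_N(\bar T)$ follows by conditioning on $\#\cN$. For the lower bound, note that the change-point $s$ in (\ref{low}) does not depend on $m$. We may therefore average (\ref{low}) over $m\in{\cal M}$.

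(b) Taking $\nu=1$ and keeping only the event $\cN=\emptyset$, we get $D_N(T)\ge(1-p)^NE_\infty T$ for every $T$. Conversely, the empty set contributes at most $\gamma(1-p)^N$ to $D_N(\bar T)$. If $\cN$ contains some $n$, then (\ref{adapt}) with $m=1$ gives
$$\log\bar L_{1k}\ge W_{n1k}-\log N-1-2\log(Nk),$$
and likewise for windows starting at any change-point. So the delay of $\bar T$ is $O(\log\gamma)$, uniformly over $\nu$ and non-empty $\cN$. \qed

\begin{thebibliography}{99}

\bibitem{Chan17} Chan, H. P. (2017). Optimal sequential detection in multi-stream data. \emph{Ann. Statist.} \textbf{45} 2736--2763. arXiv:1506.08504.

\bibitem{DJ04} Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} \textbf{32} 962--994.

\bibitem{EPW67} Esary, J. D., Proschan, F. and Walkup, D. W. (1967). Association of random variables, with applications. \emph{Ann. Math. Statist.} \textbf{38} 1466--1474.

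\bibitem{FS16} Fellouris, G. and Sokolov, G. (2016). Second-order asymptotic optimality in multisensor sequential change detection. \emph{IEEE Trans. Inform. Theory} \textbf{62} 3662--3675.

\bibitem{GKX24} Gong, T., Kipnis, A. and Xie, Y. (2024). Higher-criticism for sparse multi-stream change-point detection. arXiv:2409.15597.

\bibitem{GSV05} Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} \textbf{51} 1261--1282.

\bibitem{Hua23} Huang, J. (2023). Optimal sequential detection by sparsity likelihood. arXiv:2306.00343.

\bibitem{Ing97} Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} \textbf{6} 47--69.

\bibitem{Lai95} Lai, T. L. (1995). Sequential changepoint detection in quality control and dynamical systems. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{57} 613--658.

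\bibitem{Lor71} Lorden, G. (1971). Procedures for reacting to a change in distribution. \emph{Ann. Math. Statist.} \textbf{42} 1897--1908.

\bibitem{MCWD95} Margavio, T. M., Conerly, M. D., Woodall, W. H. and Drake, L. G. (1995). Alarm rates for quality control charts. \emph{Statist. Probab. Lett.} \textbf{24} 219--224.

\bibitem{Mei10} Mei, Y. (2010). Efficient scalable schemes for monitoring a large number of data streams. \emph{Biometrika} \textbf{97} 419--433.

\bibitem{Pis86} Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}. Lecture Notes in Math. \textbf{1206} 167--241. Springer, Berlin.

\bibitem{Pol85} Pollak, M. (1985). Optimal detection of a change in distribution. \emph{Ann. Statist.} \textbf{13} 206--227.

\bibitem{PT10} Polunchenko, A. S. and Tartakovsky, A. G. (2010). On optimality of the Shiryaev--Roberts procedure for detecting a change in distribution. \emph{Ann. Statist.} \textbf{38} 3445--3457.

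\bibitem{Ram26} Ramdas, A. (2026). Why ARL control (alone) can be meaningless in sequential change detection, and a fix. arXiv:2612.19498.

\bibitem{XS13} Xie, Y. and Siegmund, D. (2013). Sequential multi-sensor change-point detection. \emph{Ann. Statist.} \textbf{41} 670--692.

\end{thebibliography}

\end{document}
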